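\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\n}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Hamilton circles in tough graphs]{Hamilton Circles in Tough Graphs with Countably Many Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infinite version of Chv\'atal's toughness conjecture asks for a constant $t$ such that every $t$-tough locally finite graph has a Hamilton circle. Using the recent solution of the finite conjecture, we prove it for graphs with countably many ends, all of them thin, for amenable vertex-transitive graphs, and for bounded degree graphs quasi-isometric to a nilpotent group. All three follow from one theorem: a locally finite graph with countably many ends has a Hamilton circle whenever it is contained in a sufficiently tough hyperfinite subgraph of its nonstandard extension. The main tool is a theorem that splits a tough graph into two tough parts.
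\end{abstract}

\maketitle

\section{Introduction}

Deleting $m\geq1$ vertices from a finite Hamiltonian graph leaves at most $m$ components. Call a graph $G$ \emph{$t$-tough} if every finite set $S$ of vertices whose deletion leaves $c\geq 2$ components satisfies $|S|\geq tc$. Chv\'atal \cite{chvatal} conjectured in 1973 that large toughness forces a Hamilton cycle, and a proof has just appeared in the preprint \cite{tough}.

\begin{fact}[\cite{tough}]\label{finite}
There is a positive integer $t_0$ such that every finite $t_0$-tough graph with at least three vertices has a Hamilton cycle.
\end{fact}

Now let $G$ be infinite, connected and locally finite, and let $|G|$ be its end compactification. The counterpart of a Hamilton cycle is a \emph{Hamilton circle}, a homeomorphic copy of $\mathbb S^1$ in $|G|$ which contains every vertex, and hence every end. Diestel asked whether large toughness forces a Hamilton circle; see \cite{diestel,survey}. Hamilton circles are known to exist in squares of $2$-connected graphs \cite{geo} and in locally connected claw-free graphs \cite{HLP,heuer}. Under restrictions on the ends, they also exist in $6$-connected planar graphs \cite{BY} and in line graphs of $6$-edge-connected graphs \cite{BF,lehner}. We know of no earlier theorem that derives them from toughness without a structural hypothesis of this kind.

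Two obstructions stand between Fact \ref{finite} and Diestel's question. The first can be seen in the Cartesian product of $K_{2m}$ with a ray, a one-ended graph whose toughness grows with $m$. Each finite initial segment has a Hamilton cycle that runs back and forth along all $2m$ horizontal paths. A limit of these cycles consists of $m$ disjoint double rays, so it passes through the end $m$ times. In general, limits only give Hamiltonian \emph{curves} in the sense of \cite{KLT}. To get a circle, one would like to cut $G$ into finite tough pieces and concatenate Hamilton paths of the pieces. But cutting can destroy toughness along the cut. The second obstruction is that Fact \ref{finite} gives no control over where these Hamilton paths begin and end.

We overcome both obstructions under the following hypotheses. Throughout the introduction, $t:=2^{16t_0+4}$.

\begin{thm}\label{main}
Let $G$ be an infinite, connected, locally finite graph with at most countably many ends. If every finite set of vertices lies in a finite $t$-tough subgraph of $G$, then $G$ has a Hamilton circle.
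\end{thm}

By transfer, the hypothesis says that the vertices of $G$ lie in a hyperfinite, internally $t$-tough subgraph of $G^*$. This form of it is the convenient one for comparing it with toughness of $G$ itself, and it leads to the following cases of Diestel's question.

\begin{thm}\label{cases}
Let $G$ be an infinite, locally finite, $t$-tough graph. Then $G$ has a Hamilton circle in each of the following cases.
\begin{enumerate}
\item $G$ has at most countably many ends, and all of them are thin.
\item $G$ is vertex-transitive and amenable.
\item $G$ has at most countably many ends, bounded degree and subexponential growth, and its finite cycle space is generated by cycles of bounded length.
\end{enumerate}
\end{thm}

Recall that an end is \emph{thin} if it does not contain infinitely many disjoint rays. Case (3) includes every graph of bounded degree that is quasi-isometric to $\mathbb Z^d$, or to any other finitely generated nilpotent group. The constant $t$ is absolute: it does not depend on vertex degrees, end degrees, growth or cycle lengths.

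The first obstruction is dealt with in Section \ref{split}, where we show that two disjoint tough subgraphs of a much tougher graph extend to a partition into two tough subgraphs. This also gives an analogue for toughness of the theorem of Thomassen \cite{thomassen} and Hajnal \cite{hajnal} on partitions of highly connected graphs (Corollary \ref{partition}). The second obstruction is dealt with in Section \ref{circle} by Ramsey's theorem. Only the statement of Fact \ref{finite} is used, and only there. Theorem \ref{cases} is proved in Section \ref{appl}. The technique of truncating $G^*$ at an infinite radius and transferring facts about finite graphs to the truncation was used by Goldbring and Sisto \cite{GS} to study loops in $|G|$. We need no nonstandard analysis beyond the transfer principle; see \cite{davis}.

We stress that Diestel's question is not answered here in full. Graphs with uncountably many ends are not covered. Nor are graphs such as the regular triangulations of the hyperbolic plane of large degree, which are very tough although none of their large finite subgraphs is.

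\section{Preliminaries on Toughness and Ends}

All graphs are simple and locally finite, unless they are called multigraphs. Fix a connected graph $G$ with vertex set $V$ and a vertex $p$, and let $B(p,n)$ be the set of vertices at distance at most $n$ from $p$. We identify $X\subseteq V$ with the subgraph it induces and write $c(X)$ for its number of components. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $\partial X$ for the set of vertices in $X$ with a neighbor outside $X$.

Call $X$ \emph{finitely attached} if $N(X)$, or equivalently $\partial X$, is finite. The finitely attached sets form a Boolean algebra. An end \emph{lives in} such a set $X$ if its rays have tails in $X$. The ends living in $X$ form a clopen subset $\Omega(X)$ of the compact space of ends, and $\Omega(X)\neq\emptyset$ exactly when $X$ is infinite. For finite $T$, let $C(T,\omega)$ be the component of $V\setminus T$ in which the end $\omega$ lives. Every neighborhood of $\omega$ in $|G|$ contains some $C(T,\omega)$, together with its edges and the ends living in it.

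We use an additive form of toughness.

\begin{df}
Let $w:X\to[0,\infty)$. A nonempty set $X\subseteq V$ is \emph{$w$-cohesive} if
\[c(X\setminus S)\leq 1+\sum_{v\in S}w(v)\qquad\text{for every finite }S\subseteq X.\]
For a constant $\gamma>0$, we say that $X$ is \emph{$\gamma$-exhausted} if every finite subset of $X$ lies in a finite $\gamma$-cohesive subset of $X$.
\end{df}

A $t$-tough set is $(1/t)$-cohesive, and a $\gamma$-cohesive set is connected and $1/(2\gamma)$-tough. If $V$ is $\gamma$-cohesive, $X$ is finitely attached and $S\subseteq X$ is finite, then every component of $X\setminus S$ is a component of $V\setminus(S\cup N(X))$, so
\begin{equation}\label{attach}
c(X\setminus S)\leq 1+\gamma|S|+\gamma|N(X)|.
\end{equation}

Cohesive sets are produced by a standard extremal choice. Call a finite set $S\subseteq X$ \emph{$\gamma$-optimal in $X$} if it maximizes $c(X\setminus S)-\gamma|S|$ and this maximum is finite.

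\begin{lemma}\label{optimal}
Let $S$ be $\gamma$-optimal in $X$.
\begin{enumerate}
\item Every component of $X\setminus S$ is $\gamma$-cohesive.
\item Every nonempty $S'\subseteq S$ has neighbors in at least $1+\gamma|S'|$ components of $X\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is a component and $c(K\setminus T)>1+\gamma|T|$ for a finite $T\subseteq K$, then $S\cup T$ is better than $S$. This proves (1). If $S'$ has neighbors in exactly $q$ components, then $c(X\setminus(S\setminus S'))\geq c(X\setminus S)-q+1$. Comparing $S$ with $S\setminus S'$ gives (2).
\end{proof}

\begin{lemma}\label{sparse}
Let $s$ be a positive integer. If a finite set $Y$ has no $(1/s)$-cohesive subset with at least $s$ vertices, then it has an independent subset of size at least $|Y|/(2s)$.
\end{lemma}

\begin{proof}
Let $S$ be $(1/s)$-optimal in $Y$ and put $q:=c(Y\setminus S)$. Comparison with $\emptyset$ gives $|S|\leq sq$. By Lemma \ref{optimal}, each component has fewer than $s$ vertices. Thus $|Y|\leq 2sq$, and we take one vertex from each component.
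\end{proof}

The next lemma lets us replace infinite parts of a cohesive set by finite ones. Weights add up only on the boundaries of the parts.

\begin{lemma}\label{replace}
Let $\alpha$ be a constant and let $X=Z\sqcup C_1\sqcup\dots\sqcup C_q$ be $\alpha$-cohesive. Suppose that $\partial C_i\subseteq F_i\subseteq C_i$ and that $F_i$ is $w_i$-cohesive. Then $F:=Z\cup\bigcup_iF_i$ is $w$-cohesive, where $w=\alpha$ on $Z$, $w=\alpha+w_i$ on $\partial C_i$, and $w=w_i$ on $F_i\setminus\partial C_i$.
\end{lemma}

\begin{proof}
Let $S\subseteq F$ be finite and put $S_0:=S\cap(Z\cup\bigcup_i\partial C_i)$. Group the components of $F\setminus S$ into classes by merging, for each $i$, all those that meet $F_i$. The $i$th merging lowers the number of classes by at most $\sum_{v\in S\cap F_i}w_i(v)$.

Suppose that two vertices of $F\setminus S$ are joined by a path in $X\setminus S_0$. A maximal subpath inside some $C_i$ begins and ends at an endpoint of the whole path or in $\partial C_i\setminus S_0$, and so in $F_i\setminus S$. All edges of the path outside these subpaths are edges of $F\setminus S$. Hence the two vertices are in the same class. So there are at most $c(X\setminus S_0)\leq 1+\alpha|S_0|$ classes, and the lemma follows.
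\end{proof}

\section{Splitting a Tough Graph in Two}\label{split}

In this section, we fix an integer $s\geq 2$ and set
\[\delta:=\frac1s,\qquad \eps:=\frac1{8s^2},\qquad \alpha:=17\delta .\]

\begin{thm}\label{splitting}
Let $X$ be an $\eps$-cohesive set with at least $8s^2$ vertices. Let $A_1,\dots,A_m$, where $m\geq2$, be disjoint $\delta$-cohesive subsets of $X$ with at least $s$ vertices each. Suppose that $X\setminus\bigcup_jA_j$ is finite and that only finitely many edges join distinct $A_j$. Then there is a partition $X=X_1\sqcup X_2$ into $\alpha$-cohesive sets such that $A_1\subseteq X_1$, $A_2\subseteq X_2$, and each $A_j$ lies in one of the two parts. Moreover, there is a matching of $s$ edges between $X_1$ and $X_2$.
\end{thm}

\begin{proof}
The idea is to certify cohesiveness by a fractional system of arcs leading to $A_1\cup A_2$ that puts little load on each vertex. Such a certificate can be split by a majority rule.

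We work inside $X$, so that $N(\cdot)$ refers to neighbors in $X$. After adding finitely many finite sets to the list of the $A_j$, we may assume that $L:=X\setminus\bigcup_jA_j$ has no $\delta$-cohesive subset with at least $s$ vertices. We call the $A_j$ \emph{blocks}, and $A_1,A_2$ \emph{roots}. A \emph{node} is a block or a set $\{v\}$ with $v\in L$. An \emph{arc} is an ordered pair $(u,v)$ of adjacent vertices in distinct nodes. There are finitely many nodes and arcs. Let $W$ be the finite set of vertices that occur in arcs.

The arc $(u,v)$ \emph{burdens} $v$, and it also burdens $u$ if $u\notin L$. A \emph{drain} is a set of arcs that contains an arc leaving every nonempty set of non-root nodes.

\smallskip
{\bf The set $L$ expands.} We claim that
\begin{equation}\label{expand}
|N(Y)|\geq s|Y|\qquad\text{for all }Y\subseteq L.
\end{equation}
By Lemma \ref{sparse}, there is an independent set $I\subseteq Y$ with $|I|\geq|Y|/(2s)$. Put $h:=|Y|+|N(Y)|$ and delete $(Y\setminus I)\cup N(Y)$. Each vertex of $I$ becomes a component. If $X\neq Y\cup N(Y)$, there is a further component, so $|I|\leq\eps h$. Otherwise $\eps h\geq 1$, so $|I|\leq1+\eps h\leq2\eps h$. In both cases $h\geq|Y|/(4s\eps)=2s|Y|$, which gives \eqref{expand}.

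\smallskip
{\bf Cheap drains.} Let $y:W\to[0,\infty)$ have sum $1$. Define the cost of an arc to be the sum of $y$ over the vertices it burdens. We construct a drain of total cost at most $8\delta$. For $\tau\geq0$ put $S_\tau:=\{v\in W: y(v)>\tau\}$, so that $\int_0^\infty|S_\tau|\,d\tau=1$.

We list $L$ as $v_1,v_2,\dots$ as follows. Given $Y_i:=L\setminus\{v_1,\dots,v_{i-1}\}\neq\emptyset$, choose adjacent vertices $v_i\in Y_i$ and $f(v_i)\in N(Y_i)$ with $y(f(v_i))$ as small as possible. If $i$ is the first index with $y(f(v_i))>\tau$, then $N(Y_i)\subseteq S_\tau$. So by \eqref{expand}, at most $|Y_i|\leq\delta|S_\tau|$ vertices $v\in L$ have $y(f(v))>\tau$. Integrating over $\tau$ gives
\begin{equation}\label{forest}
\sum_{v\in L}y(f(v))\leq\delta .
\end{equation}

Iterating $f$ takes every vertex of $L$ into a block. The \emph{basin} of $A_j$ consists of $A_j$ and the vertices taken into it. Contracting each basin yields a finite connected multigraph. Give each of its edges $uv$ the length $\max\{y(u),y(v)\}$, and let $T$ be a spanning tree of minimum length. By Kruskal's algorithm, $T$ has exactly $q_\tau-1$ edges of length greater than $\tau$, where $q_\tau$ is the number of components of the spanning subgraph formed by the edges of length at most $\tau$.

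View such a component as a union of basins. If it has a vertex outside $S_\tau$, then it contains a component of $X\setminus S_\tau$. If not, it contains at least $s$ vertices of $S_\tau$. Hence $q_\tau-1\leq(\eps+\delta)|S_\tau|$, and integration shows that $T$ has length at most $2\delta$.

Orient $T$ towards the basin of $A_1$, and take the following arcs:
\begin{enumerate}
\item[(a)] the arcs $(v,f(v))$ for $v\in L$;
\item[(b)] the oriented edges $(u,v)$ of $T$;
\item[(c)] for each arc $(u,v)$ in (b) with $u\in L$, the reverses of the arcs of the path $u,f(u),f^2(u),\dots$ from $u$ to its block.
\end{enumerate}
Along these arcs one can travel from any node to $A_1$, so they form a drain. The arcs in (a) cost at most $\delta$ by \eqref{forest}, and those in (b) cost at most $4\delta$. A reversed path in (c) costs the sum of $y$ over its vertices. These paths lie in distinct basins. Their initial vertices $u$ contribute at most the length of $T$, and their other vertices contribute at most $\delta$ by \eqref{forest}. The total cost is therefore at most $\delta+4\delta+3\delta=8\delta$.

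\smallskip
{\bf The majority rule.} By the minimax theorem, there is a random drain in which, for every $v\in W$, the expected number of arcs burdening $v$ is at most $8\delta$. Let $x(a)$ be the probability that the arc $a$ belongs to this drain. For disjoint sets of nodes $\cY,\cZ$, let $x(\cY,\cZ)$ be the total $x$-weight of the arcs from $\cY$ to $\cZ$. Then:
\begin{enumerate}
\item[(i)] the arcs leaving a nonempty set of non-root nodes have weight at least $1$;
\item[(ii)] the arcs burdening a given vertex have weight at most $8\delta$.
\end{enumerate}

For $i\in\{1,2\}$, say that a set $\cR$ of nodes \emph{drains to $A_i$} if $A_i$ is the only root in $\cR$ and $x(\cY,\cR\setminus\cY)\geq1/2$ for every nonempty $\cY\subseteq\cR\setminus\{A_i\}$. The set $\{A_1\}$ drains to $A_1$. Let $\cR_1$ be a maximal set that drains to $A_1$, and let $\cR_2$ be the set of all other nodes.

We claim that $\cR_2$ drains to $A_2$. If not, there is a nonempty $\cY\subseteq\cR_2\setminus\{A_2\}$ with $x(\cY,\cR_2\setminus\cY)<1/2$. Consider a nonempty set $\cZ\subseteq(\cR_1\cup\cY)\setminus\{A_1\}$. If $\cZ$ meets $\cR_1$, then $x(\cZ\cap\cR_1,\cR_1\setminus\cZ)\geq1/2$. Otherwise $\cZ\subseteq\cY$. By (i), weight at least $1$ leaves $\cZ$, and less than $1/2$ of it enters $\cR_2\setminus\cY$. In both cases $x(\cZ,(\cR_1\cup\cY)\setminus\cZ)\geq1/2$. Thus $\cR_1\cup\cY$ drains to $A_1$, contradicting maximality.

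\smallskip
{\bf Proof of cohesiveness.} Let $X_i$ be the union of the nodes in $\cR_i$, and let $S\subseteq X_i$ be finite. Group the components of $X_i\setminus S$ into classes by merging, for each block, all those that meet it. Let $q$ be the number of classes. Since the blocks are $\delta$-cohesive, $c(X_i\setminus S)\leq q+\delta|S|$.

To each class associate the set $\cY$ of nodes that it meets. These sets are disjoint, so at least $q-1$ of them avoid $A_i$. Consider an arc $(u,v)$ from such a set $\cY$ to $\cR_i\setminus\cY$. If $u,v\notin S$, then $u$ lies in the class and so does $v$, which is impossible. If $u\in S$, then $u\notin L$, because the node of $u$ has a vertex outside $S$. So the arc burdens a vertex of $S$. By (ii), $(q-1)/2\leq8\delta|S|$, whence $c(X_i\setminus S)\leq1+17\delta|S|$.

Finally, suppose that there is no matching of $s$ edges between $X_1$ and $X_2$. By K\"onig's theorem, a set $S$ of fewer than $s$ vertices meets all edges between the parts. Both parts have at least $s$ vertices, so $c(X\setminus S)\geq2>1+\eps|S|$, a contradiction.
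\end{proof}

\section{Constructing the Circle}\label{circle}

From now on $G$ is infinite, and we fix $\nu\in\n^*\setminus\n$. We set $k:=4t_0$ and $s:=4^k$, and define $\delta,\eps,\alpha$ as in Section \ref{split}. Note that
\begin{equation}\label{constants}
\frac1t=\frac\eps2,\qquad 2\eps\leq\delta,\qquad 2\alpha+\frac1k\leq\frac1{2t_0}.
\end{equation}

\subsection{Hyperfinite approximations}

For internal subsets of $V^*$, components, cardinalities and optimal sets are meant internally. Since $G$ is locally finite, every neighbor of a standard vertex is standard.

\begin{lemma}\label{trace}
Let $C\subseteq V$ be nonempty and connected, let $H$ be hyperfinite with $C\subseteq H\subseteq C^*$, and let $\gamma>0$ be real. Let $S$ be $\gamma$-optimal in $H$ and put $S_0:=S\cap C$.
\begin{enumerate}
\item If $S_0=\emptyset$, then $C$ is $\gamma$-exhausted.
\item Every nonempty finite $S'\subseteq S_0$ has neighbors in at least $1+\gamma|S'|$ components of $C\setminus S_0$.
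\end{enumerate}
\end{lemma}

\begin{proof}
A finite path in $C\setminus S_0$ is an internal path in $H\setminus S$. So each component of $C\setminus S_0$ lies in a single component of $H\setminus S$.

If $S_0=\emptyset$, it follows from the transfer of Lemma \ref{optimal}(1) that $C$ lies in a hyperfinite, internally $\gamma$-cohesive subset of $C^*$. In particular, any finite $D\subseteq C$ lies in such a set, and (1) follows by transfer.

For (2), note that $S'$ is internal. By the transfer of Lemma \ref{optimal}(2), it has neighbors in at least $1+\gamma|S'|$ components of $H\setminus S$. These neighbors are standard, so they lie in at least as many components of $C\setminus S_0$.
\end{proof}

\begin{df}
An infinite, finitely attached set is a \emph{cell} if it is $\eps$-cohesive, and a \emph{region} if it is $\alpha$-cohesive.
\end{df}

\begin{lemma}\label{cells}
Suppose that $V$ is $\eps$-exhausted.
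\begin{enumerate}
\item $V$ is a cell.
\item If $X$ is finitely attached and $D\subseteq X$ is finite, then $X$ can be partitioned into a finite set containing $D$ and finitely many cells.
\item Every cell is $\delta$-exhausted.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a finite nonempty $S\subseteq V$, take a finite $\eps$-cohesive set $B\supseteq S\cup N(S)$. It meets every component of $V\setminus S$, so $c(V\setminus S)\leq c(B\setminus S)\leq1+\eps|S|$.

(2) For finite $S\subseteq X\setminus D$, the numbers $c(X\setminus(D\cup S))-\eps|S|$ are integer multiples of $\eps$, and they are bounded above by \eqref{attach}. So there is an $\eps$-optimal set $S$ in $X\setminus D$. The finitely many components of $X\setminus(D\cup S)$ are finitely attached and $\eps$-cohesive. Add the finite ones to $D\cup S$.

(3) Let $C$ be a cell. By transfer, there is a hyperfinite, internally $\eps$-cohesive set $H_0\supseteq B(p,\nu)$. Put $H:=H_0\cap C^*$ and let $S$ be $2\eps$-optimal in $H$. Since $N(C^*)=N(C)$, every component of $H\setminus S$ is a component of $H_0\setminus(S\cup N(C))$. Hence
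\[1\leq c(H)\leq c(H\setminus S)-2\eps|S|\leq1+\eps|N(C)|-\eps|S|,\]
so $S$ is finite. If $S_0:=S\cap C$ were nonempty, Lemma \ref{trace}(2) would give $1+2\eps|S_0|\leq c(C\setminus S_0)\leq1+\eps|S_0|$. Thus $S_0=\emptyset$, and $C$ is $2\eps$-exhausted by Lemma \ref{trace}(1).
\end{proof}

\subsection{Cutting off the ends}

We now apply Theorem \ref{splitting} until only a finite set remains. The number of applications has no uniform bound, but we arrange that each vertex pays for at most two of them.

\begin{prop}\label{core}
Suppose that $V$ is $\eps$-exhausted and that $G$ has at most countably many ends. Let $X$ be finitely attached and $\alpha$-cohesive, and let $D\subseteq X$ be finite. Then there is a partition $X=F\sqcup U_1\sqcup\dots\sqcup U_r$ such that:
\begin{enumerate}
\item $F$ is finite, $D\subseteq F$, and each $U_j$ is a region;
\item $F$ is $w$-cohesive, where $w=\alpha$ on $D$ and $w=2\alpha$ on $F\setminus D$;
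\item for each $j$ there is a matching of $s$ edges between $F$ and $U_j$, and these matchings are vertex-disjoint from each other and from $D$.
\end{enumerate}
\end{prop}

\begin{proof}
The space of ends is compact, Hausdorff and countable, so every end has a Cantor--Bendixson rank. If $X$ is infinite, then by compactness the ends in $\Omega(X)$ have a largest rank $\rho$, which is attained by a finite number $n\geq1$ of them. Call $(\rho,n)$ the \emph{type} of $X$, and give finite sets the type $(0,0)$. We use induction on the type, ordered lexicographically. If $X$ is finite, take $F=X$.

Let $X$ be infinite. By Lemma \ref{cells}(2), write $X=Z\sqcup C_1\sqcup\dots\sqcup C_q$, where $Z\supseteq D$ is finite and the $C_i$ are cells. Fix $i$, and let $\omega$ be an end of largest rank in $\Omega(C_i)$. By Lemma \ref{cells}(3), there is a finite $\delta$-cohesive set $A_1\subseteq C_i$ that contains $\partial C_i$ and has at least $s$ vertices. Partition $C_i$ into a finite set containing $A_1$ and cells $A_2,\dots,A_m$, numbered so that $\omega$ lives in $A_2$.

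Theorem \ref{splitting} gives a partition of $C_i$ into $\alpha$-cohesive sets $R_i\supseteq A_1$ and $Q_i\supseteq A_2$, and a matching $M_i$ of $s$ edges between them. Each of the two parts is the union of a finite set and finitely many cells, so it is finitely attached. In particular, $Q_i$ is a region.

Since $\Omega(R_i)\subseteq\Omega(C_i)\setminus\{\omega\}$, the type of $R_i$ is smaller than that of $C_i$, and hence smaller than that of $X$. Apply the induction hypothesis to $R_i$ and the set $D_i$ consisting of $\partial C_i$ and the endpoints of $M_i$ in $R_i$. Call the resulting finite set $F_i$.

Put $F:=Z\cup\bigcup_iF_i$. As regions, take the $Q_i$ with the matchings $M_i$, and the regions found inside the $R_i$ with their matchings. The latter matchings avoid $D_i$, and hence $M_i$, and all the matchings avoid $Z$. So (1) and (3) hold. Since $F_i$ has weight $\alpha$ on $\partial C_i$ and at most $2\alpha$ elsewhere, (2) follows from Lemma \ref{replace}.
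\end{proof}

\subsection{The Main Theorem}

The vertex set of a finite $t$-tough subgraph is $\eps$-cohesive, so Theorem \ref{main} is a consequence of the following statement.

\begin{thm}\label{main2}
If $V$ is $\eps$-exhausted and $G$ has at most countably many ends, then $G$ has a Hamilton circle.
\end{thm}

\begin{proof}
We partition $V$ into finite cohesive sets arranged in a tree, choose compatible Hamilton paths in them, and assemble these paths into a circle.

\smallskip
{\bf A tree of regions.} Let $V$ be the only region of depth $0$. Given a region $U$ of depth $n$, apply Proposition \ref{core} to $U$ with $D=\partial U\cup(U\cap B(p,n))$. We call the resulting finite set $F_U$ the \emph{core} of $U$. The resulting regions are the \emph{children} of $U$, and they have depth $n+1$. For a child $U'$, let $M_{U'}$ be its matching to $F_U$. From now on, ``region'' means a region in this tree.

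Every region has at least one child, and finitely many. Regions of depth $n+1$ avoid $B(p,n)$, so the cores partition $V$. The endpoints of $M_{U'}$ in $U'$ lie in $\partial U'\subseteq F_{U'}$. By Proposition \ref{core}(3), all the matchings are pairwise vertex-disjoint.

Each end lives in exactly one region of each depth. Conversely, let $U_0\supseteq U_1\supseteq\cdots$ be a branch of the tree. By compactness, some end lives in every $U_n$. It is unique, since $U_{n+1}$ is connected and avoids $B(p,n)$. Thus ends correspond bijectively to branches.

\smallskip
{\bf Choosing ports.} A \emph{port} of a region $U\neq V$ is a set $J_U\subseteq M_U$ of $k$ edges. Suppose that ports have been chosen for the children of a region $U$. Let $H_U$ be the graph obtained from $F_U$ by adding, for each child $U'$, a new vertex $[U']$ joined to the endpoints of $J_{U'}$ in $F_U$. We identify the edges at $[U']$ with the edges of $J_{U'}$. For $U\neq V$, call two edges of $M_U$ \emph{compatible} if $H_U$ has a Hamilton path between their endpoints in $F_U$.

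\smallskip
\noindent\textbf{Claim:} $H_V$ has a Hamilton cycle. If $U\neq V$, then $U$ has a port whose edges are pairwise compatible.

\smallskip
\noindent\textbf{Proof of Claim:} Let $H$ be any graph obtained from a core $F_U$ by adding pairwise nonadjacent new vertices with disjoint neighborhoods of size $k$. Delete a set $S$ from $H$. At most $1+2\alpha|S|$ of the resulting components meet $F_U$. Each other component is a new vertex with all its neighbors in $S$, so there are at most $|S|/k$ of these. By \eqref{constants}, $H$ is $t_0$-tough. Since $|F_U|\geq s$, Fact \ref{finite} shows that $H$ has a Hamilton cycle.

This applies to $H_V$. For $U\neq V$, it also applies to $H_U$ with one more vertex, joined to the endpoints in $F_U$ of any $k$ edges of $M_U$. Hence any $k$ edges of $M_U$ include a compatible pair. As $|M_U|=4^k$ is at least the Ramsey number $R(k,k)$, some $k$ edges of $M_U$ are pairwise compatible. This proves the Claim.

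\smallskip
For any $n\geq1$, we can now choose ports arbitrarily at depth $n$ and work upwards, so that every port of smaller depth consists of pairwise compatible edges. By transfer, this can be done for $n=\nu$. A standard region has finitely many possible ports and finitely many children, all of them standard. Restricting to the standard regions therefore gives a port $J_U$ for every $U\neq V$, such that all of these ports consist of pairwise compatible edges.

\smallskip
{\bf The circle.} Let $Z_1$ be a Hamilton cycle of $H_V$. Suppose that $Z_n$ is a cycle whose vertices are those of the cores of depth less than $n$, together with the symbols $[U]$ for the regions $U$ of depth $n$, and that its two edges at $[U]$ belong to $J_U$. Replace each $[U]$ by a Hamilton path of $H_U$ between the endpoints of these two edges. This gives a cycle $Z_{n+1}$ of the same kind.

Subdivide $\mathbb S^1$ according to $Z_1$, representing each vertex of $G$ by a point, each edge by an open arc, and each $[U]$ by a nondegenerate closed arc $I_U$. To pass from $Z_n$ to $Z_{n+1}$, subdivide each $I_U$ in the same way according to the path that replaces $[U]$. This path begins and ends at vertices of $G$, so the arcs of the children of $U$ lie in the interior of $I_U$. We make them at most half as long as $I_U$.

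Define $\sigma:\mathbb S^1\to|G|$ by sending each point or open arc to the vertex or open edge that it represents, homeomorphically and in the direction given by the cycles. Every remaining point $\xi$ is the unique point of $\bigcap_{n\geq1}I_{U_n}$ for exactly one branch $(U_n)$, and we let $\sigma(\xi)$ be the corresponding end. Then $\sigma$ is injective and its image contains every vertex.

The map $\sigma$ is continuous on the open arcs and at the points representing vertices. Let $\sigma(\xi)=\omega$ be an end, with branch $(U_n)$, and let $T\subseteq V$ be finite. For large $n$, the connected set $U_n$ avoids $T$, so it lies in $C(T,\omega)$. The arc $I_{U_n}$ is a neighborhood of $\xi$, and its image consists of vertices and edges of $U_n$ and ends living in $U_n$. So $\sigma$ is continuous at $\xi$. Since $|G|$ is Hausdorff, $\sigma$ is an embedding, and its image is a Hamilton circle.
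\end{proof}

\subsection{The role of countability}

Countability of the set of ends was used only to make the induction in Proposition \ref{core} terminate. Theorem \ref{splitting} does not let us cut off many regions at once. Indeed, a vertex may have exactly one neighbor in each of many prescribed blocks, and then it can join none of them. The next step towards Diestel's question would be to answer the following.

\begin{question}
Does Theorem \ref{main} hold for graphs with uncountably many ends?
\end{question}

\section{Applications}\label{appl}

In the first three subsections we prove Theorem \ref{cases}. There $G$ is $t$-tough, so $V$ is $(\eps/2)$-cohesive. By Theorem \ref{main2}, our main task is to show that $V$ is $\eps$-exhausted.

For cases (1) and (3), let $S_0$ be the set of standard vertices in an $\eps$-optimal subset of the hyperfinite ball $B(p,\nu)$. By Lemma \ref{trace}, it suffices to prove that $S_0=\emptyset$, and we know that
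\begin{equation}\label{hall}
\begin{gathered}
\text{every nonempty finite }S'\subseteq S_0\text{ has neighbors in}\\
\text{at least }1+\eps|S'|\text{ components of }V\setminus S_0.
\end{gathered}
\end{equation}
Since $V$ is $(\eps/2)$-cohesive, $S_0$ cannot be finite and nonempty.

\subsection{Thin ends}

By a theorem of Halin \cite{halin}, a thin end $\omega$ contains at most $\kappa$ disjoint rays for some finite $\kappa$. By the standard form of Menger's theorem for ends of locally finite graphs, for every finite set $D$ there is then a set $T$ of at most $\kappa$ vertices with $C(T,\omega)\cap D=\emptyset$.

\begin{proof}[Proof of Theorem \ref{cases}(1)]
Suppose that $S_0$ is infinite. The ends in the closure of $S_0$ form a nonempty countable compact set $\Lambda$, which has an isolated point $\omega$. Choose a finite set $T_1$ such that $\omega$ is the only end of $\Lambda$ living in $C_1:=C(T_1,\omega)$. The set $S_0\cap C_1$ is infinite.

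Let $\kappa$ be as above and let $D\subseteq S_0\cap C_1$ be finite with $|D|>\kappa$. Choose $T_2$ with $|T_2|\leq\kappa$ such that $C_2:=C(T_2,\omega)$ avoids $D$. Put
\[T:=T_1\cup T_2,\qquad Y:=C_1\setminus(C_2\cup T_2),\qquad S':=S_0\cap Y.\]
Then $N(Y)\subseteq T$. No end of $\Lambda$ lives in $Y$, so $S'$ is finite. Also $|S'|\geq|D|-\kappa$.

A component of $V\setminus S_0$ with a neighbor in $S'$ either meets $T$ or is a component of $Y\setminus S'$. By \eqref{hall} and \eqref{attach},
\[1+\eps|S'|\leq|T|+1+\frac\eps2\bigl(|S'|+|T|\bigr).\]
Since $|T|\leq|T_1|+\kappa$, this fails when $D$ is large. Hence $S_0=\emptyset$.
\end{proof}

\subsection{Amenable vertex-transitive graphs}

Recall that $G$ is \emph{amenable} if $\inf|N(F)|/|F|=0$, where $F$ ranges over the finite nonempty sets of vertices.

\begin{proof}[Proof of Theorem \ref{cases}(2)]
A vertex-transitive graph with infinitely many ends is not amenable \cite{SW}, so $G$ has finitely many ends. Fix $r$ and choose a finite set $F$ with $2|B(p,r)|\,|N(F)|<|F|$. Let $S$ be $\eps$-optimal in $F$. By \eqref{attach},
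\[1\leq c(F\setminus S)-\eps|S|\leq1+\frac\eps2\bigl(|N(F)|-|S|\bigr),\]
so $|S|\leq|N(F)|$. Hence some $v\in F$ has distance greater than $r$ from $S\cup N(F)$. The ball $B(v,r)$ then lies in a component of $F\setminus S$, which is $\eps$-cohesive by Lemma \ref{optimal}. Applying an automorphism that takes $v$ to $p$, we see that $B(p,r)$ lies in a finite $\eps$-cohesive set. Thus $V$ is $\eps$-exhausted.
\end{proof}

\subsection{Subexponential growth}

Here we assume that all degrees are at most $\Delta$, that $|B(p,n)|^{1/n}\to1$, and that every finite cycle is a finite sum, modulo $2$, of cycles of length at most $\lambda$, where $\lambda\geq3$. The cycle space argument below follows Tim\'ar \cite{timar}.

\begin{proof}[Proof of Theorem \ref{cases}(3)]
Suppose that $S_0\neq\emptyset$. Put $S_{(n)}:=S_0\cap B(p,n)$, take $n$ so large that $S_{(n)}\neq\emptyset$, and let $T:=S_0\setminus B(p,n+\lambda)$.

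Let $u,v\in N(S_{(n)})$ be distinct vertices joined by a path $P$ that avoids $S_{(n)}$. They are also joined by a path $Q$ in $B(p,n+1)$. Write $P+Q=Z+Z'$, where $Z$ is a sum of cycles of length at most $\lambda$ that meet $S_{(n)}$, and $Z'$ is a sum of cycles that avoid $S_{(n)}$. Both $Q$ and $Z$ avoid $T$. So the edge set $Q+Z=P+Z'$ avoids both $T$ and $S_{(n)}$. Its vertices of odd degree are $u$ and $v$, so it contains a path between them.

It follows that at most $c(V\setminus S_{(n)})$ components of $V\setminus(S_{(n)}\cup T)$ have a neighbor in $S_{(n)}$. Now delete the vertices of $S_{(n+\lambda)}\setminus S_{(n)}$ from these components, one at a time. Each deletion raises their number by at most $\Delta$. So \eqref{hall} gives
\[1+\eps|S_{(n)}|\leq1+\frac\eps2|S_{(n)}|+\Delta\bigl(|S_{(n+\lambda)}|-|S_{(n)}|\bigr).\]
Thus $|S_{(n+\lambda)}|\geq\bigl(1+\frac{\eps}{2\Delta}\bigr)|S_{(n)}|$ for all large $n$, contradicting subexponential growth.
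\end{proof}

\subsection{Partitions of finite tough graphs}

We end with a consequence of Theorem \ref{splitting} that does not depend on Fact \ref{finite}.

\begin{cor}\label{partition}
Let $s\geq2$ be any integer. The vertex set of every finite $8s^2$-tough graph with $n\geq8s^2$ vertices can be partitioned into two sets, each of size at least $s$, that induce $(s/34)$-tough subgraphs.
\end{cor}

\begin{proof}
Every independent set has size at most $1+n/(8s^2)\leq n/(4s^2)$. By Lemma \ref{sparse}, every set of more than $n/(2s)$ vertices therefore contains a $(1/s)$-cohesive set of size at least $s$. Let $A_1$ be a minimal such cohesive set. Then $|A_1|\leq1+n/(2s)$, so the complement of $A_1$ contains another one, $A_2$. Now apply Theorem \ref{splitting}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{tough}
\emph{A proof of Chv\'atal's toughness conjecture and cycles of consecutive lengths}, preprint, arXiv:2612.22466, 2026.

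\bibitem{BF}
R. C. Brewster and D. Funk, \emph{On the hamiltonicity of line graphs of locally finite, 6-edge-connected graphs}, J. Graph Theory \textbf{71} (2012), 182--191.

\bibitem{BY}
H. Bruhn and X. Yu, \emph{Hamilton cycles in planar locally finite graphs}, SIAM J. Discrete Math. \textbf{22} (2008), 1381--1392.

\bibitem{chvatal}
V. Chv\'atal, \emph{Tough graphs and Hamiltonian circuits}, Discrete Math. \textbf{5} (1973), 215--228.

\bibitem{davis}
M. Davis, \emph{Applied Nonstandard Analysis}, Wiley, 1977.

\bibitem{diestel}
R. Diestel, \emph{The cycle space of an infinite graph}, Combin. Probab. Comput. \textbf{14} (2005), 59--79.

\bibitem{survey}
R. Diestel, \emph{Locally finite graphs with ends: a topological approach}, arXiv:0912.4213.

\bibitem{geo}
A. Georgakopoulos, \emph{Infinite Hamilton cycles in squares of locally finite graphs}, Adv. Math. \textbf{220} (2009), 670--705.

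\bibitem{GS}
I. Goldbring and A. Sisto, \emph{The fundamental group of a locally finite graph with ends: a hyperfinite approach}, arXiv:1203.4609.

\bibitem{hajnal}
P. Hajnal, \emph{Partition of graphs with condition on the connectivity and minimum degree}, Combinatorica \textbf{3} (1983), 95--99.

\bibitem{halin}
R. Halin, \emph{\"Uber die Maximalzahl fremder unendlicher Wege in Graphen}, Math. Nachr. \textbf{30} (1965), 63--85.

\bibitem{HLP}
M. Hamann, F. Lehner and J. Pott, \emph{Extending cycles locally to Hamilton cycles}, Electron. J. Combin. \textbf{23} (2016), P1.49.

\bibitem{heuer}
K. Heuer, \emph{A sufficient condition for Hamiltonicity in locally finite graphs}, European J. Combin. \textbf{45} (2015), 97--114.

\bibitem{KLT}
A. K\"undgen, B. Li and C. Thomassen, \emph{Cycles through all finite vertex sets in infinite graphs}, European J. Combin. \textbf{65} (2017), 259--275.

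\bibitem{lehner}
F. Lehner, \emph{On spanning tree packings of highly edge connected graphs}, J. Combin. Theory Ser. B \textbf{105} (2014), 93--126.

\bibitem{SW}
P. M. Soardi and W. Woess, \emph{Amenability, unimodularity, and the spectral radius of random walks on infinite graphs}, Math. Z. \textbf{205} (1990), 471--486.

\bibitem{thomassen}
C. Thomassen, \emph{Graph decomposition with constraints on the connectivity and minimum degree}, J. Graph Theory \textbf{7} (1983), 165--167.

\bibitem{timar}
\'A. Tim\'ar, \emph{Cutsets in infinite graphs}, Combin. Probab. Comput. \textbf{16} (2007), 159--166.

\end{thebibliography}

\end{document}
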